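\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\newcommand{\bS}{\mathbf S}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}

\title{Asymptotics for a Positive Proportion of the\\
Ehrhart Coefficients of the Birkhoff Polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write the Ehrhart polynomial of the $n\times n$ Birkhoff polytope as
$\sum_k c(n,k)r^{(n-1)^2-k}$. We give an asymptotic formula for $c(n,k)$ that
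is uniform for $k\le\kappa_0n^2$, where $\kappa_0>0$ is an absolute constant.
It shows that these coefficients are positive for large $n$, and that Stanley's
formula $c(n,k)/c(n,0)\sim n^{3k}/(2^kk!)$, previously known for fixed $k$,
holds uniformly for $k\le K(n)$ exactly when $K(n)=o(n)$. We also prove that
all zeros of the Ehrhart polynomial have modulus $O(n)$.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Let $n\ge2$. The \emph{Birkhoff polytope} $B_n$ consists of the doubly
stochastic $n\times n$ matrices. The lattice points of $rB_n$ are the
\emph{semimagic squares} with line sum $r$, that is, the nonnegative integer
matrices in which every row and column adds up to $r$. Their number is the
\emph{Ehrhart polynomial}
\[
 H_n(r)=\sum_{k=0}^{d}c(n,k)r^{d-k},\qquad d=(n-1)^2 .
\]
It satisfies~\cite[Proposition~4.6.2]{EC}
\begin{equation}\label{eq:reciprocity}
 H_n(-n-r)=(-1)^dH_n(r),\qquad H_n(-1)=\dots=H_n(1-n)=0 .
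\end{equation}

The polynomial is known for $n\le14$, through the computations of Beck and
Pixton~\cite{BP} and of Jiang, Xin, Zhang, and Zhong~\cite{JXZZ}. An exact
expression for every coefficient was found by De Loera, Liu, and
Yoshida~\cite{DLY}. Canfield and McKay estimated $H_n(r)$ for a wide range of
positive integers $r$~\cite{CM} and deduced the asymptotics of
$c(n,0)$~\cite{CMV}. Stanley conjectured that all the $c(n,k)$ are positive
(see~\cite[Conjecture~5.1.2]{Liu}), and also~\cite[Exercise~4.54(b)]{EC} that
\begin{equation}\label{eq:stanley}
 \frac{c(n,k)}{c(n,0)}\sim\frac{n^{3k}}{2^kk!}\qquad(n\to\infty)
\end{equation}
for fixed $k$. Liu and Tang~\cite{LT} recently proved \eqref{eq:stanley}. We
know of no earlier asymptotic formula in which $k$ grows at a specified rate.

We allow $k$ to be as large as a fixed fraction of the degree. For
$0<\kappa<1$, define $\rho>0$, $v$ and $Q(\kappa)$ by
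\begin{gather*}
 1-\frac{\log(1+\rho)}{\rho}=\kappa,\qquad v=\frac{\rho}{1+\rho}-\kappa,\\
 Q(\kappa)=\sqrt{\frac{(1+\rho)\kappa}{v}}\,
 \exp\left(-\frac{\rho^2}{6(1+\rho)}-\frac{\rho^2}{2(1+\rho)^2v}\right).
\end{gather*}

\begin{theorem}\label{thm:main}
There is an absolute constant $\kappa_0>0$ such that, as $n\to\infty$,
\begin{equation}\label{eq:main}
 \frac{c(n,k)}{c(n,0)}\sim\frac{n^{3k}}{2^kk!}
 \left(\frac{2\kappa}{e^2\rho}\right)^{k}(1+\rho)^{n^2-n}\,Q(\kappa),
 \qquad\kappa=\frac{k}{n^2},
\end{equation}
uniformly for $1\le k\le\kappa_0n^2$.
\end{theorem}

This determines how far \eqref{eq:stanley} extends: it holds for $k=o(n)$,
and for $k\sim tn$ its right-hand side must be multiplied by $e^{-2t-2t^2/3}$
(Corollary~\ref{cor:threshold}). It also proves Stanley's positivity conjecture
for a positive proportion of the coefficients, once $n$ is large. We do not
settle that conjecture in full. Our constant $\kappa_0$ is small and we have
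not computed it, and the range $k>\kappa_0n^2$ remains open.

The proof also locates the zeros. Braun's bound for general Ehrhart
polynomials~\cite{Braun} shows that they have modulus $O(n^4)$. By
\eqref{eq:reciprocity}, the following bound has the optimal order.

\begin{theorem}\label{thm:zeros}
There is an absolute constant $C$ such that, for all $n\ge2$, every complex
zero of $H_n$ has modulus less than $Cn$.
\end{theorem}

As in~\cite{LT}, we combine the Canfield--McKay estimate with a uniform bound
and Vitali's theorem. The bound in~\cite{LT} comes from the nonnegativity of
the $h^*$-vector and applies for $|r|\ge n^3$. We need a bound at the scale
$|r|\asymp n$, and we obtain it from an integral formula for $H_n(r)$ at complex
$r$, whose contour is a permutohedron with a cone attached to each face. In
Section~\ref{sec:estimates} we prove this formula and the resulting
convergence. Section~\ref{sec:main-proof} deduces the two theorems.

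\section{Convergence of the auxiliary functions}\label{sec:estimates}

For $|\mu|>1/2$, put
\[
 \sigma=\log\frac{1+1/(2\mu)}{1-1/(2\mu)},\qquad
 \omega=\frac1\mu\Bigl(1-\frac1{4\mu^2}\Bigr)^{-1/2}.
\]
These are odd holomorphic functions of $\mu$, both asymptotic to $1/\mu$ at
infinity, and they satisfy $2\sinh(\sigma/2)=\omega$ and
$\coth(\sigma/2)=2\mu$. Define
\begin{equation}\label{eq:G}
 Z_n=(2\pi)^{n-1/2}n^{1-n},\qquad
 G_n(\mu)=\frac{(2\pi)^{2n-1}}{Z_n}\,\omega^{d}e^{-n^2\mu\sigma}
 H_n\Bigl(n\mu-\frac n2\Bigr).
\end{equation}
The function $G_n$ is holomorphic for $|\mu|>1/2$ and at $\mu=\infty$. By
\eqref{eq:reciprocity} it is even. We shall prove that $G_n$ converges
uniformly in a neighbourhood of $\infty$.

We use two classical theorems~\cite[Sections~5.21 and~5.81]{T}. By
\emph{Vitali's theorem}, a uniformly bounded sequence of holomorphic functions
on a domain converges locally uniformly if it converges on a set with an
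accumulation point in the domain. By \emph{Carlson's theorem}, a function that
is holomorphic and $O(e^{A|r|})$ on $\Re r\ge0$, with $A<\pi$, is identically
zero if it vanishes at $r=0,1,2,\dots$.

\subsection{Pointwise convergence}

The following is the second formula of~\cite[Theorem~1]{CM}, for square
matrices of fixed density.

\begin{lemma}[Canfield--McKay]\label{lem:CM}
Let $\lambda$ be a fixed positive integer. As $n\to\infty$,
\[
 H_n(\lambda n)\sim
 \frac{\bigl(\lambda^{-\lambda}(1+\lambda)^{1+\lambda}\bigr)^{n^2}}
      {\bigl(2\pi\lambda(1+\lambda)\bigr)^{n-1/2}\,n^{n-1}}
 \exp\left(\frac13-\frac1{6\lambda(1+\lambda)}\right).
\]
\end{lemma}

At $\mu=\lambda+1/2$ we have $\omega^{-2}=\lambda(1+\lambda)$ and
$e^{\mu\sigma}/\omega=\lambda^{-\lambda}(1+\lambda)^{1+\lambda}$. The lemma
therefore says that
\begin{equation}\label{eq:pointwise}
 G_n(\mu)\longrightarrow e^{1/3-\omega^2/6}
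 \qquad\text{for }\mu=\tfrac32,\tfrac52,\tfrac72,\dots.
\end{equation}

\subsection{An integral formula at complex arguments}

Ehrhart polynomials of flow polytopes can be written as Jeffrey--Kirwan
residues~\cite{BV,SV}, and such residues are integrals over cycles~\cite{DP}.
The formula below is of this kind. Its contour is designed for estimating
absolute values, and we prove it directly.

Put $N=2n$. Let $X$ and $Y$ be the sets of rows and columns, viewed as the two
sides of the complete bipartite graph. An \emph{edge} is a pair $ij$ with
$i\in X$ and $j\in Y$. Let $V=\R^{X\cup Y}/\R\one$, with the Lebesgue measure
for which the lattice $\Lambda=\Z^{X\cup Y}/\Z\one$ has covolume $1$. We write
$\one_U$ for the indicator vector of a set $U$. For $t\in V\otimes\mathbb C$,
put $t_{ij}=t_i-t_j$ and
\[
 \Phi(t)=\prod_{ij}\varphi(t_{ij}),\qquad
 \varphi(x)=\frac{e^{\mu x}}{2\sinh(x/2)} .
\]

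Let $\Pi\subset V$ be the permutohedron whose vertices are the permutations of
$(1/N,2/N,\dots,N/N)$. We recall its standard
properties; see~\cite{Z} and~\cite[Chapter~21]{CS}. It is a fundamental domain
for $\Lambda$. Its faces $\Pi_\bS$ are indexed by the ordered set partitions
$\bS=(S_1,\dots,S_m)$ of $X\cup Y$. The vertices of $\Pi_\bS$ have their
largest coordinates in $S_1$, the next largest in $S_2$, and so on. The normal
cone of $\Pi_\bS$ is generated by $\one_{U_1},\dots,\one_{U_{m-1}}$, where
$U_l=S_1\cup\dots\cup S_l$.

Call an edge \emph{inner} if its ends lie in one block of $\bS$, and
\emph{crossing} otherwise. The description of the vertices gives, for
$\theta\in\Pi_\bS$,
\begin{equation}\label{eq:separation}
 |\theta_{ij}|\le1-\frac1N\ \text{ for all edges},\qquad
 |\theta_{ij}|\ge\frac1N\ \text{ for crossing edges}.
\end{equation}
It also gives
\begin{equation}\label{eq:rotation}
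 \Pi_{(S_2,\dots,S_m,S_1)}=\Pi_\bS-\one_{S_1}.
\end{equation}

Fix a small generic perturbation $w$ of $\one_X-\one_Y$ with coordinate sum
$0$. For each nonempty proper subset $U$, the sum $w(U)=\sum_{i\in U}w_i$ is
then nonzero, and it has the sign of $|U\cap X|-|U\cap Y|$ whenever that
number is nonzero. Put $\epsilon(U)=-\sgn w(U)$.

Given $\xi\in V$, let $\theta$ be the nearest point of $\Pi$, and let $\Pi_\bS$
contain $\theta$ in its relative interior. Define $h_l\ge0$ and $\tau\in V$ by
\[
 \xi=\theta+\sum_{l=1}^{m-1}h_l\one_{U_l},\qquad
 \tau=\sum_{l=1}^{m-1}\epsilon(U_l)h_l\one_{U_l}.
\]
Both $\theta$ and $\tau$ are continuous piecewise affine functions of $\xi$.
We have $\tau_{ij}=0$ on inner edges, and
\begin{equation}\label{eq:tau}
 \sum_{ij}\tau_{ij}\le0,\qquad
 h_l\le\|\tau\|:=\sum_{ij}|\tau_{ij}| .
\end{equation}
The first inequality holds because
$\sum_{ij}(\one_U)_{ij}=n(|U\cap X|-|U\cap Y|)$. For the second, join $S_l$ to
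$S_{l+1}$ by a path of edges.

As coordinates on $\Pi_\bS$ we use the $N-m$ differences between each
coordinate of $\theta$ and a chosen coordinate in the same block. If $d\theta$
denotes Lebesgue measure in these coordinates, then $d\xi=d\theta\,dh$.

Let $\Re\mu\ge0$. We call $(a,b,u)\in\R\times\mathbb C^2$ \emph{admissible} if
\[
 a>0,\quad |u|=1,\quad \Re u>0,\quad \Re(\mu u)\ge0,\quad
 0<\Im(b/u)\le2\pi\Re u .
\]
The contour is the map
\[
 t(\xi)=au\one_X+b\theta+u\tau .
\]
On the region belonging to $\bS$, its derivative multiplies vectors parallel to
$\Pi_\bS$ by $b$, and $\one_{U_l}$ by $u\epsilon(U_l)$. Hence the integral of
$(2\pi\ii)^{1-N}\Phi(t)\,dt$ over the contour is
\begin{equation}\label{eq:integral}
 I(\mu)=\frac1{(2\pi\ii)^{N-1}}\sum_{\bS}b^{N-m}u^{m-1}
 \prod_{l=1}^{m-1}\epsilon(U_l)
 \int_{\Pi_\bS}\int_{[0,\infty)^{m-1}}\Phi(t)\,dh\,d\theta .
\end{equation}

\begin{lemma}\label{lem:integral}
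If $\Re\mu\ge0$ and $(a,b,u)$ is admissible, then $I(\mu)=H_n(n\mu-n/2)$.
\end{lemma}

\begin{proof}
\emph{Independence of the parameters.}
On the contour, $\Im(t_{ij}/u)=\theta_{ij}\Im(b/u)$. A pole $2\pi\ii l$ of
$\varphi$ has $\Im(2\pi\ii l/u)=2\pi l\Re u$. By \eqref{eq:separation},
$t_{ij}$ stays away from the poles with $l\ne0$, and also from $0$ if the edge
is crossing. For an inner edge, $t_{ij}=au+b\theta_{ij}$ lies on a compact
segment that misses $0$. Moreover $|\exp(\mu u\sum\tau_{ij})|\le1$ by
\eqref{eq:tau}. Therefore
\[
 |\Phi(t)|=O\bigl(\exp(-\tfrac12\Re u\,\|\tau\|)\bigr),
\]
locally uniformly in the parameters, and by \eqref{eq:tau} this is exponential
decay in $\xi$. Any two admissible triples are joined by a path of admissible
triples. The path gives a piecewise smooth homotopy of contours that avoids the
poles, and $\Phi(t)\,dt$ is a closed form. Stokes' theorem on large balls in
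$V$ shows that $I(\mu)$ does not depend on the triple.

\emph{Integer arguments.}
Suppose that $r=n\mu-n/2$ is a nonnegative integer. Then
\[
 \Phi(t)=\exp\Bigl(r\sum_{i\in X}t_i-r\sum_{j\in Y}t_j\Bigr)
 \prod_{ij}\frac1{1-e^{-t_{ij}}}
\]
is periodic under $2\pi\ii\Lambda$. Take $u=1$ and $b=2\pi\ii$. The term $m=1$
of \eqref{eq:integral} is $\int_\Pi\Phi(a\one_X+2\pi\ii\theta)\,d\theta$.
Expanding the geometric series and integrating over the fundamental domain
$\Pi$ gives $H_n(r)$.

We claim that for $m\ge2$ the terms of the $m$ cyclic rotations of $\bS$
cancel. The argument is of the same type as Lawrence's signed decomposition of
a polytope into cones~\cite{La}. By \eqref{eq:rotation} and periodicity, all
$m$ terms may be integrated over the same face $\Pi_\bS$. In each of them
$\tau$ is constant on blocks. Let $\Delta_l$ be its value on $S_l$ minus its
value on $S_{l+1}$, with indices modulo $m$, so that $\sum_l\Delta_l=0$. The
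numbers $\eta_l=w(U_l)$, for $1\le l\le m$, are distinct.

The rotation ending with $S_\nu$ has partial unions of weights
$\eta_l-\eta_\nu$, for $l\ne\nu$. Its term is thus an integral over the cone
\begin{equation}\label{eq:cone}
 \sgn\Delta_l=\sgn(\eta_\nu-\eta_l)\qquad(l\ne\nu),
\end{equation}
taken with the sign $\prod_{l\ne\nu}\sgn\Delta_l$. The measure
$\prod_{l\ne\nu}d\Delta_l$ is the same for all $\nu$. Fix $\Delta$ with no zero
entry, and list its entries in order of increasing $\eta_l$. Both signs occur.
If \eqref{eq:cone} holds for some $\nu$, then all the positive entries precede
all the negative ones. In that case it holds for exactly two indices $\nu$,
those of the last positive entry and the first negative entry. Their terms
have opposite signs, which proves the claim.

\emph{General arguments.}
Take $u=1$, $a=\varepsilon$ and $b=\ii\varepsilon$, with $\varepsilon>0$ small.
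Then $I$ is holomorphic for $\Re\mu>0$ and continuous for $\Re\mu\ge0$, and it
is $O(e^{2n^2\varepsilon|\mu|})$ for fixed $n$ and $\varepsilon$. If
$2n\varepsilon<\pi$, Carlson's theorem applies to $I(r/n+1/2)-H_n(r)$. This
function therefore vanishes identically.
\end{proof}

\subsection{Local boundedness near infinity}

We choose a contour through the saddle point $t=\sigma\one_X$ used
in~\cite{CM}. Let $L\ge2$ be an absolute constant, to be fixed in
Lemma~\ref{lem:cones}, and let $R$ be large in terms of $L$. For
$\mu=Re^{\ii\psi}$ with $|\psi|\le\pi/2$, put
\[
 u=e^{-\ii\psi/2},\qquad b=\ii L\omega,
\]
and define real numbers $a,s$ by $\sigma=au+\ii\omega s$. As $R\to\infty$ we
have, uniformly in $\psi$,
\[
 Ra\to\frac1{\cos(\psi/2)},\qquad s\to-\tan(\psi/2),\qquad
 \frac{\Im(b/u)}{L|\omega|}\to\cos(\psi/2).
\]
For large $R$, the triple $(a,b,u)$ is therefore admissible,
$|\omega|\le1$, and $L|\omega|/2\le\Im(b/u)\le1$. On the contour,
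\[
 t_{ij}=\sigma+\ii\omega y_{ij}+u\tau_{ij},\qquad
 y_{ij}=L\theta_{ij}-s,\qquad |y_{ij}|\le2L .
\]

For real $y$ in $J=[-10L,10L]$, define
\[
 q(y)=-\log\left|\frac{\varphi(\sigma+\ii\omega y)}{\varphi(\sigma)}\right|
 =\log\left|\frac{\cos(\omega y/2)+2\ii\mu\sin(\omega y/2)}
 {e^{\ii\mu\omega y}}\right| .
\]
Since $\omega^2(\mu^2-1/4)=1$, we have $q(0)=q'(0)=0$ and $q''(0)=1$. As
$R\to\infty$, $q(y)$ tends to $\frac12\log(1+y^2)$ in $C^4(J)$, uniformly in
$\psi$. We fix $R$ so large that the first four derivatives of $q$ are bounded
on $J$ uniformly in $\psi$, and
\begin{equation}\label{eq:q}
 q(y)\ge\tfrac14\log(1+y^2),\qquad |e^{\ii\mu\omega y}|\le2,\qquad
 |\sigma+\ii\omega y|\le1\qquad(y\in J).
\end{equation}

We have $\varphi(\sigma)=e^{\mu\sigma}/\omega$ and $d=n^2-(N-1)$. Hence
\eqref{eq:G} and Lemma~\ref{lem:integral} give
\begin{equation}\label{eq:T}
 |G_n(\mu)|\le\frac1{Z_n}\sum_\bS T_\bS,\qquad
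 T_\bS=L^{N-m}|\omega|^{1-m}\int_{\Pi_\bS}\int_{[0,\infty)^{m-1}}
 \frac{|\Phi(t)|}{|\varphi(\sigma)|^{n^2}}\,dh\,d\theta .
\end{equation}
We treat the terms with $m\ge2$ and the term with $m=1$ separately. All
estimates are uniform in $\psi$.

\begin{lemma}\label{lem:cones}
If $L$ is a sufficiently large absolute constant, then the sum of $T_\bS$ over
the partitions with $m\ge2$ is $o(Z_n)$.
\end{lemma}

\begin{proof}
The constants $C_1,\dots,C_4$ below are absolute. In particular they do not
depend on $L$ or $R$. We assume $n\ge16$.

Choose a largest block $S$ of $\bS$, and let $p=N-|S|\ge1$. Then $m-1\le p$.
The number of inner edges is at most
$\sum_l|S_l|^2/4\le N(N-p)/4=n^2-np/2$. So there are at least $np/2$ crossing
edges.

\emph{The integrand.}
There is a constant $C_1$ such that
\[
 |2\sinh(x/2)|\ge C_1^{-1}|x|e^{|x|/4}
 \qquad\text{whenever }|\Im(x/u)|\le1\text{ and }|\arg u|\le\pi/4 .
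\]
Indeed, $0$ is the only zero of $\sinh(x/2)$ in this strip, it is simple, and
$|\Re x|\ge|x|/\sqrt2-2$ there. For a crossing edge we have
$|t_{ij}|\ge|\Im(t_{ij}/u)|\ge L|\omega\theta_{ij}|/2$ and
$|t_{ij}|\ge|\tau_{ij}|-1$. By \eqref{eq:tau} we may discard the factor
$|\exp(\mu u\sum\tau_{ij})|$ from $|\Phi|$. Using \eqref{eq:q}, we obtain
\[
 \frac{|\Phi(t)|}{|\varphi(\sigma)|^{n^2}}\le e^{-\|\tau\|/4}
 \prod_{\text{inner}}e^{-q(y_{ij})}
 \prod_{\text{crossing}}\frac{C_2}{L|\theta_{ij}|}.
\]

\emph{The crossing edges.}
For a crossing edge, $\theta_{ij}$ has constant sign on $\Pi_\bS$, so
$-\log|\theta_{ij}|$ is convex there. The last product is therefore largest at
a vertex of $\Pi_\bS$. At a vertex, if $\theta_i=l/N$, then
\[
 \prod_{j\in X\cup Y,\ j\ne i}\frac1{|\theta_i-\theta_j|}
 =\frac{N^{N-1}}{(l-1)!\,(N-l)!}\le(2e)^N ,
\]
and each factor on the left is at least $1$. Every crossing edge has an end
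outside $S$. For $L\ge C_2$, the product over crossing edges is thus at most
$(2e)^{2np}(C_2/L)^{np/2}$.

\emph{The cone.}
By \eqref{eq:tau}, $\|\tau\|\ge N^{-1}\sum_lh_l$. Hence
$\int e^{-\|\tau\|/4}\,dh\le(4N)^p$.

\emph{The inner edges.}
We claim that
\begin{equation}\label{eq:inner}
 \int_{\Pi_\bS}\prod_{\text{inner}}e^{-q(y_{ij})}\,d\theta
 \le C_3^N(2L\sqrt n)^{4p}(L\sqrt n)^{1-N},
\end{equation}
where we take $C_3\ge2$. Every coordinate on $\Pi_\bS$ lies in $[-1,1]$ and
$q\ge0$, so the integral is at most $2^N$. This suffices if $p>n/2$.

If $p\le n/2$, then $S$ contains $n_1\ge n/2$ rows and $n_2\ge n/2$ columns.
Each edge inside $S$ lies in the same fraction $1/M$ of the spanning trees of
the complete bipartite graph on $S$, where $M=n_1n_2/(n_1+n_2-1)\ge n/4$. The
product of $e^{-q(y_{ij})}$ over these edges is therefore the geometric mean,
over spanning trees, of the product of $e^{-Mq(y_{ij})}$ over the tree. The
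$\theta_{ij}$ on a tree form a unimodular system of coordinates for the block
$S$. By H\"older's inequality and \eqref{eq:q}, this block contributes at most
\[
 \left(\frac1L\int_\R(1+y^2)^{-n/16}\,dy\right)^{N-p-1}
 \le\left(\frac{C_3}{L\sqrt n}\right)^{N-p-1}.
\]
The other blocks contribute at most $2^p$. This proves \eqref{eq:inner}.

\emph{Summation.}
Combining these bounds with $C_3^N\le C_3^{2np}$ gives
\[
 T_\bS\le n^{1/2-n}\bigl(Kn^3(C_4/L)^{n/2}\bigr)^p ,
\]
where $K$ depends only on $L$ and $R$. At most $N^{3p}$ ordered partitions have
a given value of $p$. Take $L\ge\max(2,C_2,4C_4)$. The sum is then at most
$n^{1/2-n}\sum_{p\ge1}(8Kn^62^{-n})^p=o(Z_n)$.
\end{proof}

From now on $L$ and $R$ are fixed, and implied constants may depend on them.

\begin{lemma}\label{lem:centre}
The term of \eqref{eq:T} with $m=1$ satisfies $T_\bS=O(Z_n)$.
\end{lemma}

\begin{proof}
With $y=L\theta-s\one_X$, this term is at most
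\[
 \int\exp\Bigl(-\sum_{ij}q(y_{ij})\Bigr)dy ,
\]
taken over the $y\in V$ with all $|y_{ij}|\le2L$. As in~\cite{CM}, we separate
the mean by writing $y_{ij}=x+\alpha_i+\beta_j$ with
$\sum\alpha_i=\sum\beta_j=0$. Then $|x|\le2L$ and
$|\alpha_i|,|\beta_j|\le4L$. With Euclidean norms and measures on the two
hyperplanes,
\[
 dy=n\,dx\,d\alpha\,d\beta,\qquad
 \sum y_{ij}^2=n^2x^2+n|\alpha|^2+n|\beta|^2 .
\]
In particular $\int_V\exp(-\frac12\sum y_{ij}^2)\,dy=Z_n$.

By \eqref{eq:q} there is a constant $c_0>0$ with $q(y)\ge c_0y^2$ on $J$. The
region $\sum y_{ij}^2>Kn$ thus contributes at most
$e^{-c_0Kn/2}c_0^{-(N-1)/2}Z_n$. This is at most $Z_n$ for a large constant
$K$. We may therefore assume that $|\alpha|^2,|\beta|^2\le K$.

Taylor's formula and the bound on $q'''$ give
\begin{equation}\label{eq:shift}
 q(x+\alpha_i)=q(x)+\alpha_iq'(x)+q(\alpha_i)+O(|x|\alpha_i^2),
\end{equation}
and likewise for $\beta_j$. Now expand $q(x+\alpha_i+\beta_j)$ to first order
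in each of $\alpha_i$ and $\beta_j$. The result is
\[
 q(x+\alpha_i)+q(x+\beta_j)-q(x)
 +\alpha_iA(x,\beta_j)+\beta_jB(x,\alpha_i)+O(\alpha_i^2\beta_j^2)
\]
for certain functions $A$ and $B$. The terms containing $A$ and $B$ vanish when
summed over the edges. With \eqref{eq:shift}, this yields
\[
 \sum_{ij}q(y_{ij})=n^2q(x)+n\sum_iq(\alpha_i)+n\sum_jq(\beta_j)+O(1+n|x|).
\]
Since $\int n\exp(-c_0n^2x^2+O(n|x|))\,dx=O(1)$, it remains to prove that
$\Xi^2=O(Z_n)$, where
\[
 \Xi=\int\exp\Bigl(-n\sum_iq(\alpha_i)\Bigr)d\alpha
\]
is taken over $\sum\alpha_i=0$, $|\alpha|^2\le K$ and $|\alpha_i|\le4L$.

For $|x|\le1/n$, \eqref{eq:shift} shows that
$n\sum q(x+\alpha_i)=n\sum q(\alpha_i)+O(1)$. Lebesgue measure for
$\alpha+x\one\in\R^n$ is $\sqrt n\,dx\,d\alpha$. Integrating over $|x|\le1/n$,
we get
\[
 \frac{\Xi}{\sqrt n}=O\left(\Bigl(\int_Je^{-nq(y)}\,dy\Bigr)^n\right).
\]
By Laplace's method, $\int_Je^{-nq}=\sqrt{2\pi/n}\,(1+O(1/n))$; the cubic term
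of $q$ is odd and gives no correction of order $n^{-1/2}$. Thus
$\Xi^2=O(n(2\pi/n)^n)=O(Z_n)$.
\end{proof}

By \eqref{eq:T} and the last two lemmas, the functions $G_n$ are uniformly
bounded on the right half of the circle $|\mu|=R$. They are even, so they are
uniformly bounded on the whole circle. The maximum principle extends the bound
to $R\le|\mu|\le\infty$. We apply Vitali's theorem in the variable $1/\mu$. The
points in \eqref{eq:pointwise} accumulate at $\infty$, so they identify the
limit:
\begin{equation}\label{eq:limit}
 G_n(\mu)\longrightarrow e^{1/3-\omega^2/6}
 \qquad\text{uniformly for }2R\le|\mu|\le\infty .
\end{equation}

\section{Proof of the main theorems}\label{sec:main-proof}

\begin{proof}[Proof of Theorem~\ref{thm:zeros}]
The limit in \eqref{eq:limit} is bounded away from $0$. For large $n$,
therefore, $H_n(r)\ne0$ whenever $|r+n/2|\ge2Rn$. Enlarging the constant takes
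care of the finitely many other values of $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put
\[
 F_n(z)=\sum_{k=0}^d\frac{c(n,k)}{c(n,0)n^k}z^k,\qquad
 g(z)=\Bigl(1+\frac1z\Bigr)\log(1+z)-1
 =\sum_{l\ge1}\frac{(-1)^{l-1}z^l}{l(l+1)} .
\]
For small $z$ let $\mu=1/z+1/2$, so that $n\mu-n/2=n/z$, $\sigma=\log(1+z)$ and
$\omega=z/\sqrt{1+z}$. By \eqref{eq:G},
\begin{equation}\label{eq:F}
 F_n(z)=E_n(z)\,e^{n^2g(z)}(1+z)^{-n},\qquad
 E_n(z)=\sqrt{1+z}\;\frac{G_n(\mu)}{G_n(\infty)} .
\end{equation}
By \eqref{eq:limit}, there is $\delta>0$ such that
\[
 E_n(z)\longrightarrow E(z)=\sqrt{1+z}\,\exp\Bigl(-\frac{z^2}{6(1+z)}\Bigr)
 \qquad\text{uniformly for }|z|\le\delta .
\]
We may assume that $\sum_{l\ge2}\delta^{l-1}\le1/8$. Choose $\kappa_0$ so small
that $\kappa\le\kappa_0$ implies $\rho\le\delta$.

The definitions of $\rho$ and $v$ say that
\[
 \rho g'(\rho)=\kappa,\qquad \rho\bigl(\rho g'(\rho)\bigr)'=v,\qquad
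 g(\rho)=\log(1+\rho)-\kappa .
\]
Both $\kappa$ and $v$ lie between $3\rho/8$ and $5\rho/8$, and
$\rho=2\kappa+\frac83\kappa^2+O(\kappa^3)$. From this expansion,
\begin{equation}\label{eq:correction}
 \log\left[\Bigl(\frac{2\kappa}{e^2\rho}\Bigr)^{k}
 (1+\rho)^{n^2-n}Q(\kappa)\right]
 =-\Bigl(\frac{2k^2}{3n^2}+\frac{2k}{n}\Bigr)\bigl(1+O(\kappa)\bigr)+O(\kappa).
\end{equation}

By passing to subsequences, it suffices to prove \eqref{eq:main} when $k$ is
fixed and when $k\to\infty$. By \eqref{eq:F}, $F_n(z/n^2)\to e^{z/2}$ locally
uniformly. For fixed $k$ this gives \eqref{eq:stanley}, as in~\cite{LT}. Since
\eqref{eq:correction} then tends to $0$, it also gives \eqref{eq:main}.

Now let $k\to\infty$. Cauchy's formula on the circle $|z|=\rho$ reads
\begin{equation}\label{eq:cauchy}
 \frac{c(n,k)}{c(n,0)n^k}=\frac{e^{n^2g(\rho)}}{\rho^k(1+\rho)^n}\cdot
 \frac1{2\pi}\int_{-\pi}^{\pi}f(\vartheta)\,d\vartheta ,
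\end{equation}
where
\[
 f(\vartheta)=E_n(\rho e^{\ii\vartheta})
 \exp\bigl(n^2(g(\rho e^{\ii\vartheta})-g(\rho))-\ii k\vartheta\bigr)
 \left(\frac{1+\rho}{1+\rho e^{\ii\vartheta}}\right)^n .
\]
Apply $1-\cos l\vartheta\le l^2(1-\cos\vartheta)$ to the power series of $g(z)$
and $\log(1+z)$. For large $n$ this gives
\[
 |f(\vartheta)|=O\bigl(\exp(-\tfrac14n^2\rho(1-\cos\vartheta))\bigr).
\]
Put $W=n^2v$, which has the same order as $k$ and as $n^2\rho$, and put
$\vartheta=x/\sqrt W$. Then $f$ is dominated by a fixed Gaussian function of
$x$. For bounded $x$, Taylor's formula gives
\begin{equation}\label{eq:gaussian}
 f\bigl(x/\sqrt W\bigr)=E(\rho)\,e^{-x^2/2-\ii\zeta x}+o(1),\qquad
 \zeta=\frac{\rho}{(1+\rho)\sqrt v}=O(1).
\end{equation}
By dominated convergence and Stirling's formula,
\[
 \frac1{2\pi}\int_{-\pi}^{\pi}f(\vartheta)\,d\vartheta
 \sim\frac{E(\rho)e^{-\zeta^2/2}}{\sqrt{2\pi n^2v}}
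 =\frac{Q(\kappa)}{\sqrt{2\pi k}}\sim\frac{k^ke^{-k}}{k!}\,Q(\kappa).
\]
Substitute this into \eqref{eq:cauchy}, and use
$e^{n^2g(\rho)}=(1+\rho)^{n^2}e^{-k}$ and $n^kk^k=n^{3k}\kappa^k$. The result
is \eqref{eq:main}.
\end{proof}

At $\mu=\infty$, \eqref{eq:limit} recovers the formula
$c(n,0)\sim e^{n^2+1/3}(2\pi)^{1/2-n}n^{-n(n-1)}$ of~\cite{CMV}. So
Theorem~\ref{thm:main} gives the asymptotics of $c(n,k)$ itself. We close with
two further consequences.

\begin{corollary}\label{cor:threshold}
If $k=o(n^{4/3})$, then
\[
 \frac{c(n,k)}{c(n,0)}\sim\frac{n^{3k}}{2^kk!}
 \exp\left(-\frac{2k}{n}-\frac{2k^2}{3n^2}\right).
\]
For a sequence $K(n)\le d$, Stanley's formula \eqref{eq:stanley} holds
uniformly for $0\le k\le K(n)$ if and only if $K(n)=o(n)$.
\end{corollary}

\begin{proof}
If $k=o(n^{4/3})$, the error terms in \eqref{eq:correction} tend to $0$. This
proves the displayed formula, and hence \eqref{eq:stanley} for $k=o(n)$. If
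$K(n)\ge tn$ for some $t>0$ and infinitely many $n$, the displayed formula shows
that \eqref{eq:stanley} fails at $k=\lfloor tn\rfloor$.
\end{proof}

\begin{corollary}\label{cor:positivity}
For all sufficiently large $n$ and all $1\le k\le\kappa_0n^2$,
\[
 c(n,k)>0\qquad\text{and}\qquad c(n,k)^2>c(n,k-1)\,c(n,k+1).
\]
\end{corollary}

\begin{proof}
Positivity follows from \eqref{eq:main}. For the second inequality it again
suffices to treat fixed $k$ and $k\to\infty$. For fixed $k$, the ratio of its
two sides tends to $(k+1)/k$ by \eqref{eq:stanley}. For $k\to\infty$, compute
all three coefficients on the circle used in \eqref{eq:cauchy}. The difference
of the two sides is then a positive multiple of
\[
 W^2\int_{-\pi}^{\pi}\!\int_{-\pi}^{\pi}f(\vartheta)f(\vartheta')
 \bigl(1-\cos(\vartheta-\vartheta')\bigr)\,d\vartheta\,d\vartheta' .
\]
By \eqref{eq:gaussian} and dominated convergence, this equals
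$2\pi E(\rho)^2e^{-\zeta^2}+o(1)$, which is positive for large $n$.
\end{proof}

\end{document}
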